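# The Sharp Interface Limit of the Lowengrub–Truskinovsky Model Beyond Topological Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We let the interface thickness $\varepsilon$ tend to zero in the quasi-incompressible Navier–Stokes/Cahn–Hilliard system of Lowengrub and Truskinovsky on the two- or three-dimensional torus. Along a subsequence, weak solutions converge for all times to a varifold solution of the two-phase Navier–Stokes equations with surface tension. The density ratio is arbitrary, the initial data only need to have bounded energy, and the mobility only has to satisfy $m_\varepsilon\gg\varepsilon^3$. We assume neither regularity of the limit nor convergence of the energies. For the Flory–Huggins energy the limit satisfies the sharp energy inequality. This rests on an equipartition law for sound waves and on an averaged Modica inequality for non-zero chemical potential. The method also covers Model H and the Abels–Garcke–Grün model in the range $\varepsilon^3\ll m_\varepsilon\ll1$.

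**AMS-Classification:** Primary: 76T99. Secondary: 35B25, 35Q30, 35Q35, 76D45.

## 1 Introduction

The main reason for replacing the interface between two fluids by a thin mixing layer is that the equations remain meaningful when drops merge or break up. In this article we ask whether they still approximate the two-phase flow at such times. We study the model of Lowengrub and Truskinovsky [19] in the form given in [3], scaled so that the layer has thickness $\varepsilon\in(0,1]$:

$$\rho\partial_tv+\rho v\cdot\nabla v-\operatorname{div}S+\nabla p=-\varepsilon\operatorname{div}(a(c)\nabla c\otimes\nabla c),\tag{1.1}$$

$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \rho\partial_tc+\rho v\cdot\nabla c=m_\varepsilon\Delta\mu,\tag{1.2}$$

$$\rho\mu=\beta\rho\Big(p+\frac{\Phi(c)}\varepsilon+\frac{\varepsilon a(c)|\nabla c|^2}2\Big)+\frac{\Phi'(c)}\varepsilon-\varepsilon a(c)^{\frac12}\operatorname{div}(a(c)^{\frac12}\nabla c)\tag{1.3}$$

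in $Q=\Omega\times(0,\infty)$, where $\Omega=\mathbb R^d/\mathbb Z^d$ and $d=2,3$. Here $v$ is the mass-averaged velocity, $c\in[-1,1]$ the concentration difference, $p$ the pressure, $\mu$ the chemical potential and $m_\varepsilon>0$ the mobility. Density and viscous stress are given by
$$\rho=\hat\rho(c)=\frac1{\alpha+\beta c},\qquad S=2\nu(c)\mathbb Dv+\eta(c)\operatorname{div}v\,\mathbb I .$$
We label the fluids so that $-\alpha<\beta<0$.

The expected limit is the classical two-phase flow
$$\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v-2\nu\mathbb Dv)+\nabla p=\sigma\mathbf H|\nabla\chi|,\qquad\operatorname{div}v=0,\qquad\partial_t\chi+v\cdot\nabla\chi=0.\tag{1.4}$$
Here $\chi$ is the indicator function of one phase, $\mathbf H$ is the mean curvature vector of the interface, and $\rho,\nu$ are constant in each phase. Beyond singularities, (1.4) is understood in the varifold sense of Abels [1]. Fischer and Hensel [14] proved weak-strong uniqueness for this notion in $\mathbb R^d$.

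For fixed $\varepsilon$, Abels obtained local strong solutions of (1.1)–(1.3) in [3], and weak solutions of a modified system in [2]. Fei, Fei, Liu and Wu [13] constructed global weak solutions for potentials with a strong power-type singularity. We are not aware of a rigorous result on the limit $\varepsilon\to0$ for this model.

The closest work concerns the model of Abels, Garcke and Grün [7], whose velocity is solenoidal. Building on Chen [12], Abels and Lengeler [8] proved convergence to varifold solutions for smooth potentials and $m_\varepsilon=\varepsilon^j$, $0\le j<1$. For $j>3$ they found radial flows with inflow whose limits violate the Young–Laplace law. The exponents in between were left open. For Navier–Stokes/Allen–Cahn systems, convergence to (1.4) is known while the limit is smooth [5, 6]. Liu and Tonegawa [18] obtained a global result in two dimensions for constant mobility, where the limit interface also moves by its curvature.

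**Assumption 1.1.** The functions $a>0$, $\nu>0$, $\eta\ge0$ are smooth on $[-1,1]$. The potential $\Phi\colon[-1,1]\to[0,\infty]$ is continuous, and it is finite and smooth in $(-1,1)$. It has exactly two zeros $c_-<c_+$. They lie in $(-1,1)$ and satisfy $\Phi''(c_\pm)>0$. The function $\Phi'/\hat\rho'$ has positive derivative near $\pm1$ and tends to $\pm\infty$ as $c\to\pm1$.

The basic examples are built from the Flory–Huggins potential
$$W(u)=\tfrac12\big((1+u)\log(1+u)+(1-u)\log(1-u)\big)-\tfrac{\theta_0}2u^2+C_0,\qquad\theta_0>1,\tag{1.5}$$
where $C_0$ is chosen so that $\min W=0$. The density-weighted energy of [19] corresponds to $a=\hat\rho$, $\Phi=\hat\rho W$. The version of the model studied in [13] uses instead the difference $u=u(c)$ of the volume fractions, which is an affine function of $\rho$. We speak of the **Flory–Huggins case** if $a=(du/dc)^2$ and $\Phi(c)=W(u(c))$, with $W$ a positive multiple of (1.5).

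Weak solutions and varifold solutions are defined in Section 2. Global weak solutions exist for all data of finite energy with $c_0\not\equiv\pm1$, see Theorem A.1. Our main result is:

**THEOREM 1.2.** *Let Assumption 1.1 hold, and let $\varepsilon\to0$ along a sequence with $\varepsilon^3/m_\varepsilon\to0$. Let $(v_\varepsilon,c_\varepsilon)$ be weak solutions of (1.1)–(1.3) whose initial energies tend to $E_0<\infty$. Then, for a subsequence, the initial velocities converge weakly in $L^2$ to some $v_0$, and*
$$c_\varepsilon\to c_-+(c_+-c_-)\chi\ \text{ in }C([0,T];L^2),\qquad v_\varepsilon\rightharpoonup v\ \text{ in }L^2(0,T;H^1)\qquad\text{for all }T>0.$$
*There is a varifold $V$ such that $(v,\chi,V)$ is a varifold solution of (1.4) on $(0,\infty)$ with data $(v_0,\chi(0),E_0)$ and surface tension $\sigma=\int_{c_-}^{c_+}\sqrt{2a\Phi}\,dc$. Moreover:*

1. *In the Flory–Huggins case the sharp energy inequality holds, that is, (2.8) with $\omega=1$. In general (2.8) holds with $\omega=\frac12$.*
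2. *If $m_\varepsilon\to0$, then $v_\varepsilon\to v$ strongly in $L^2(\Omega\times(0,T))$ for all $T>0$.*

The same method applies to the system of [7],
$$\begin{gathered}\partial_t(\rho v)+\operatorname{div}\big(v\otimes(\rho v-\varrho'm_\varepsilon\nabla\mu)-2\nu(u)\mathbb Dv\big)+\nabla p=-\varepsilon\operatorname{div}(\nabla u\otimes\nabla u),\\ \operatorname{div}v=0,\qquad\partial_tu+v\cdot\nabla u=m_\varepsilon\Delta\mu,\qquad\mu=\varepsilon^{-1}W'(u)-\varepsilon\Delta u,\end{gathered}\tag{1.6}$$
where $\rho=\varrho(u)>0$ is affine. A constant $\varrho$ gives Model H.

**THEOREM 1.3.** *Let $W$ be a positive multiple of (1.5), and let $m_\varepsilon\to0$ and $\varepsilon^3/m_\varepsilon\to0$. Then all conclusions of Theorem 1.2, with $\omega=1$ and $(c,a,\Phi)=(u,1,W)$, hold for weak solutions of (1.6) whose initial energies tend to $E_0<\infty$.*

For this potential and periodic boundary conditions, this settles all exponents $1\le j<3$.

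The momentum equation passes to the limit with a defect stress. The difficulty is to show that this stress belongs to a varifold which is large enough to carry the full surface tension on the interface, and small enough to be controlled by the energy. In [8, 12] the starting point is that the first variation of the free energy is $o(\varepsilon^{-1/2})$ in $L^2$. No such bound is available here, since the pressure enters (1.3). We use three other ingredients.

First, unless $m_\varepsilon\to0$, sound waves may survive and leave a Reynolds stress. We show that their potential energy is at least their kinetic energy. This is exactly what is needed to absorb them into the varifold.

Second, we describe the layer at scale $\varepsilon$ by a translation invariant measure on entire solutions of a stationary equation with an unknown constant $\lambda$. Only solutions with equipartition of energy contribute to $\nabla\chi$.

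Third, we cannot exclude solutions with $\lambda\ne0$, to which Modica's inequality $\frac12|\nabla U|^2\le W(U)$ does not apply. In the Flory–Huggins case we prove that it holds on average for every $\lambda$, by comparison with a travelling wave.

**Remark 1.4.** For (1.1)–(1.3) the limit is (1.4) even for fixed mobility. No Mullins–Sekerka term appears, in contrast to (1.6), cf. [8]. The proof also allows $m_\varepsilon=\infty$, which is a Navier–Stokes–Korteweg system with singular pressure. As in [1, 8], we do not show that $V$ is carried by the phase boundary. We do not know whether $\omega=1$ holds for general coefficients, in particular for $a=\hat\rho$.

Section 2 contains the definitions and the known results that we use. In Section 3 we prove Theorem 1.2 on the basis of Theorems 3.3 and 3.4, which are established in Sections 4 and 5. Section 6 treats (1.6). Weak solutions are constructed in the appendix.

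## 2 Preliminaries

**Notation.** We write $Q_T=\Omega\times(0,T)$ and $\overline Q=\Omega\times[0,\infty)$. The mean value of $h$ is $\bar h$, and $\mathcal Ah=\nabla\Delta^{-1}(h-\bar h)$. The Helmholtz projections are $\mathbb Q=\mathcal A\operatorname{div}$ and $\mathbb P=1-\mathbb Q$. The letter $\theta$ denotes a non-negative function in $C_c^\infty([0,\infty))$.

On a ball $B$, the Bogovskii operator $\mathcal B$ is a right inverse of the divergence on functions of mean zero. It is bounded from $L^q$ to $W^{1,q}_0$ for $1<q<\infty$, and from $H^1(B)'$ to $L^2$, see [15].

**Elimination of the pressure.** We proceed as in [3, 13]. Let $u$ be a primitive of $\sqrt a$, evaluated at $c$. It ranges over an interval $I=[u_*,u^*]$. Write $\rho=\varrho(u)$ and $\Phi(c)=W(u)$, so that $\varrho'>0$, and let $u_\pm$ be the zeros of $W$. We set
$$k=\frac\varrho{\varrho'},\qquad g=\frac{W'}{\varrho'},\qquad P=kW'-W,\qquad r(s)=\min_\pm|s-u_\pm|,\qquad\kappa_\varepsilon=\frac1{\beta^2m_\varepsilon}.$$
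Then $P'=\varrho g'$. Near the endpoints of $I$, both $g$ and $P$ are increasing and unbounded. Consequently, in the interior $I^\circ$,
$$g',P'\ge-C,\qquad r^2\le CW,\qquad W+|W'|\le C(1+|P|)\le C'(1+|W'|).$$

By (1.2) we have $\operatorname{div}v=\beta m_\varepsilon\Delta\mu$, that is, $\beta^{-1}\nabla\mu=\kappa_\varepsilon\mathbb Qv$. Solving (1.3) for $p$ gives $p=\pi+\mu/\beta$ with
$$\pi=\varepsilon^{-1}P(u)-\varepsilon k(u)\Delta u-\tfrac\varepsilon2|\nabla u|^2 .$$
Hence (1.1)–(1.3) is equivalent to
$$\partial_tu+v\cdot\nabla u+k(u)\operatorname{div}v=0,\tag{2.1}$$
$$\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v-S+\varepsilon\nabla u\otimes\nabla u)+\nabla\pi+\kappa_\varepsilon\mathbb Qv=0.\tag{2.2}$$
The energy is $E_\varepsilon(v,u)=\int_\Omega\big(\frac\rho2|v|^2+\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon W(u)\big)dx$.

**Weak solutions.** A field $\xi\in H^1(0,\infty;L^2)\cap L^\infty(0,\infty;W^{1,4})$ that vanishes for large $t$ is called *admissible* if, for some $C$,
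$$-C(u^*-u)\le\operatorname{div}\xi\le C(u-u_*)\quad\text{a.e.}$$
For such $\xi$ let
$$\mathcal L(\xi)=\int_Q\Big(\rho v\cdot\partial_t\xi+(\rho v\otimes v-S+\varepsilon\nabla u\otimes\nabla u):\nabla\xi+\pi\operatorname{div}\xi-\kappa_\varepsilon\mathbb Qv\cdot\xi\Big)+\int_\Omega\varrho(u_0)v_0\cdot\xi(0).$$
We fix any constant $K$, independent of $\varepsilon$, that is at least as large as the constant $K_0$ of Theorem A.1.

**Definition 2.1.** Let $v\in L^\infty(0,\infty;L^2)\cap L^2_{loc}([0,\infty);H^1)$ and $u\in C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^2)$, with $u\in I^\circ$ a.e. and $P(u)\in L^1_{loc}(\overline Q)$. The pair is a *weak solution* with data $(v_0,u_0)$ of finite energy if $u(0)=u_0$, (2.1) holds, $\mathcal L(\xi)\le0$ for all admissible $\xi$, and for a.e. $T>0$
$$E_\varepsilon(v(T),u(T))+\int_{Q_T}\big(S:\nabla v+\kappa_\varepsilon|\mathbb Qv|^2\big)\le E_\varepsilon(v_0,u_0),\tag{2.3}$$
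$$\varepsilon^3\int_{Q_T}|\Delta u|^2\le K(1+T+\varepsilon^3\kappa_\varepsilon)E_\varepsilon(v_0,u_0).\tag{2.4}$$

If (2.2) holds in the sense of distributions, with its initial condition, then $\mathcal L(\xi)=0$. The inequality is less restrictive: it allows a reaction pressure at $c=\pm1$, like the variational solutions of [20]. If $\operatorname{div}\xi$ is bounded and vanishes wherever $u$ is near $\partial I$, then $\pm\xi$ are admissible, so $\mathcal L(\xi)=0$. The bound (2.4) is of Bresch–Desjardins type [11]. A bound of this kind is also part of the definition in [13].

**Varifold solutions.** Let $v\in L^\infty(0,\infty;L^2)\cap L^2_{loc}([0,\infty);H^1)$ be solenoidal, and let $\chi\in L^\infty(0,\infty;BV(\Omega;\{0,1\}))$. Let $V=V_t\,dt$, where the $V_t$ are non-negative measures on $\Omega\times\mathbb S^{d-1}$ with uniformly bounded mass $\|V_t\|$. Evaluate $\rho$ and $\nu$ at $c_-+(c_+-c_-)\chi$.

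**Definition 2.2.** The triple $(v,\chi,V)$ is a *varifold solution* of (1.4) with data $(v_0,\chi_0,E_0)$ if
$$\partial_t\chi+\operatorname{div}(\chi v)=0,\qquad\chi(0)=\chi_0,\tag{2.5}$$
$$\int_Q\big(\rho v\cdot\partial_t\xi+(\rho v\otimes v-2\nu\mathbb Dv):\nabla\xi\big)+\int_\Omega\rho(0)v_0\cdot\xi(0)=\sigma\int(\mathbb I-n\otimes n):\nabla\xi\,dV\tag{2.6}$$
for all solenoidal $\xi\in C^\infty_c(\overline Q)^d$, and for a.e. $t$
$$\int_{\mathbb S^{d-1}}n\,dV_t(\cdot,n)=\nabla\chi(t),\tag{2.7}$$
$$\int_\Omega\frac\rho2|v(t)|^2+\sigma\Big(\omega\|V_t\|+(1-\omega)|\nabla\chi(t)|(\Omega)\Big)+\int_{Q_t}2\nu|\mathbb Dv|^2\le E_0.\tag{2.8}$$

For $\omega=1$ and $E_0$ equal to the energy of $(v_0,\chi_0)$, this is the periodic version of [14, Definition 2]. The monotonicity of the energy, also required there, can be arranged by adding a multiple of the uniform measure to $V_t$ so that equality holds in (2.8). For $\omega=\frac12$ the interface still has full weight, and only the excess mass of $V_t$ is counted half.

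**Entire solutions.** We use the following known facts.

**(F1)** If $Y\in C^2(\mathbb R^d)$ is bounded above, there are points $y_j$ with $Y(y_j)\to\sup Y$, $\nabla Y(y_j)\to0$ and $\limsup\Delta Y(y_j)\le0$.

**(F2)** (Modica [21, 22].) Let $e_U=\frac12|\nabla U|^2+W(U)$ and $\Theta_U(R)=R^{1-d}\int_{B_R}e_U$. If $\Delta U=W'(U)$ in $\mathbb R^d$ and $U$ takes values in a compact subset of $I^\circ$, then
$$\tfrac12|\nabla U|^2\le W(U),\qquad\Theta_U'(R)\ge R^{-d}\int_{B_R}\big(W(U)-\tfrac12|\nabla U|^2\big).$$

**(F3)** (Aronson and Weinberger [10].) Let $F$ be smooth on $[-\ell,\ell]$ with exactly three zeros $-\ell<x_1<\ell$. Assume $F'(\pm\ell)>0$ and $\int F<0$. Then there are $\gamma>0$ and $p\in C^1([-\ell,\ell])$, positive and smooth in the interior, such that
$$pp'=F+\gamma p,\qquad p(\pm\ell)=0,\qquad p'(\pm\ell)\ne0.$$
This is the travelling wave in the phase plane. Moreover, a solution of $\partial_tX=\Delta X-F(X)$ in $\mathbb R^d$ with values in $[-\ell,\ell]$ converges to $\ell$ locally uniformly if it is initially close enough to $\ell$ on a large enough ball.

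Let $\mathcal E$ consist of the constants in $I$ and of all smooth $U\colon\mathbb R^d\to I^\circ$ that solve, for some $\lambda=\lambda(U)\in\mathbb R$,
$$\Delta U=\varrho'(U)\,(g(U)-\lambda).\tag{2.9}$$
We set $\lambda(u_*)=-\infty$, $\lambda(u^*)=\infty$ and $\mathcal E^*=\mathcal E\setminus\{u_-,u_+\}$.

**Lemma 2.3.** *The non-constant elements of $\mathcal E$ take values in a fixed compact interval $I_0\subset I^\circ$, which we may assume to contain $u_\pm$. The set $\mathcal E$ is compact in $C^2_{loc}(\mathbb R^d)$, and $\lambda\colon\mathcal E\to[-\infty,\infty]$ is continuous.*

**Proof.** By (F1), $g(\sup U)\le\lambda\le g(\inf U)$. If $s$ is close enough to $u^*$, then $g(s)>g(s')$ for all $s'<s$, and similarly near $u_*$. This confines the range of non-constant solutions and bounds their $\lambda$. The rest follows from Schauder estimates. ∎

## 3 Sharp Interface Limit

Let $(v_\varepsilon,u_\varepsilon)$ be as in Theorem 1.2, so that $\varepsilon^3\kappa_\varepsilon\to0$. We pass to subsequences without comment. Constants may depend on $T$ and $\theta$, but not on $\varepsilon$ or on the parameters $\delta,L$ below. By (2.3) and Korn's inequality,
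$$\begin{gathered}\|v_\varepsilon\|_{L^\infty L^2}+\|\nabla v_\varepsilon\|_{L^2(Q)}+\|v_\varepsilon\|_{L^{10/3}(Q_T)}+\kappa_\varepsilon^{1/2}\|\mathbb Qv_\varepsilon\|_{L^2(Q)}\le C,\\ \|r(u_\varepsilon)\|_{L^\infty L^2}+\varepsilon\|\nabla u_\varepsilon\|_{L^\infty L^2}\le C\varepsilon^{1/2}.\end{gathered}\tag{3.1}$$
From (2.4), the inequality $\|\nabla u\|_4^2\le C\|u\|_\infty\|\Delta u\|_2$ and interpolation we get
$$\varepsilon^3\int_{Q_T}\big(|\nabla^2u_\varepsilon|^2+|\nabla u_\varepsilon|^4\big)\le C,\qquad\big\|\varepsilon|\nabla u_\varepsilon|^2\big\|_{L^{4/3}(Q_T)}\le C\varepsilon^{-1/4}.\tag{3.2}$$
For $b\in C^1(I)$, equation (2.1) gives
$$\partial_tb(u_\varepsilon)+\operatorname{div}(b(u_\varepsilon)v_\varepsilon)=(b-kb')(u_\varepsilon)\operatorname{div}v_\varepsilon.\tag{3.3}$$

Define $\psi$ by $\psi(u_-)=0$ and $\psi'=\min(\sqrt{2W},\max_{I_0}\sqrt{2W})$. Then $\psi(u_+)=\sigma$. The functions $\psi(u_\varepsilon)$ are uniformly bounded, and they are bounded in $L^\infty(0,\infty;W^{1,1})\cap H^1(0,T;H^{-1})$. By the Arzelà–Ascoli theorem and (3.1), there is $\chi\in L^\infty(0,\infty;BV(\Omega;\{0,1\}))$ such that
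$$\psi(u_\varepsilon)\to\sigma\chi,\qquad u_\varepsilon\to u_-+(u_+-u_-)\chi\qquad\text{in }C([0,T];L^q),\ q<\infty.$$
Moreover $v_\varepsilon\rightharpoonup v$ in $L^2(0,T;H^1)$. In (3.3) choose $b$ with $b(u_\pm)=0$ and $(kb')(u_\pm)=1$. In the limit this gives $\operatorname{div}v=0$. The choice $b=\psi$ then gives (2.5).

Let $\mathcal R\ge0$ be the weak limit of $\rho_\varepsilon(v_\varepsilon-v)\otimes(v_\varepsilon-v)$ in $L^{5/3}(Q_T)$. Then
$$\rho_\varepsilon v_\varepsilon\otimes v_\varepsilon\rightharpoonup\rho v\otimes v+\mathcal R.$$
Testing with solenoidal fields shows that $\partial_t\mathbb P(\rho_\varepsilon v_\varepsilon)$ is bounded in $L^2(0,T;H^{-3})$. Hence $\mathbb P(\rho_\varepsilon v_\varepsilon)$ converges strongly in $L^2(0,T;H^{-1})$, and $\int_Q\theta\rho_\varepsilon v_\varepsilon\cdot\mathbb Pv_\varepsilon\to\int_Q\theta\rho|v|^2$. Therefore
$$\int_Q\theta\rho_\varepsilon v_\varepsilon\cdot\mathbb Qv_\varepsilon\to\int_Q\theta\operatorname{tr}\mathcal R.\tag{3.4}$$
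If $\kappa_\varepsilon\to\infty$, then $\mathbb Qv_\varepsilon\to0$ and so $\mathcal R=0$. This proves part 2 of Theorem 1.2.

We next study the regions where $u_\varepsilon$ is close to $u_\pm$. The test fields are of the kind used for compressible fluids in [17]. Let $\tau$ be smooth and odd, with $0\le\tau'\le1$, $\tau(s)=s$ near $0$, and $\tau=1$ on $[2,\infty)$. Let $\zeta_\pm\colon I\to[0,1]$ be smooth with disjoint supports, $\zeta_-=1$ near $[u_*,u_-]$ and $\zeta_+=1$ near $[u_+,u^*]$. For small $\delta>0$ put
$$b_\delta(s)=\delta\sum_\pm\zeta_\pm(s)\,\tau\Big(\frac{s-u_\pm}{\delta k(u_\pm)}\Big).$$
Then $b_\delta=\delta$ in a fixed neighborhood of $u^*$ and $b_\delta=-\delta$ in a fixed neighborhood of $u_*$. For some $c_0>0$,
$$|b_\delta|\le\min(\delta,Cr),\qquad c_01_{\{r\le c_0\delta\}}-C\delta\le b_\delta'\le C1_{\{r\le C\delta\}}+C\delta.\tag{3.5}$$
Furthermore,
$$(P(s)-P(s'))(b_\delta(s)-b_\delta(s'))\ge-C\delta|s-s'|^2\qquad\text{for }s,s'\in I^\circ.\tag{3.6}$$
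Indeed, in fixed neighborhoods of $u_*,u_\pm,u^*$ both functions are non-decreasing. Away from these points $|P'|\le C$ and $|b_\delta'|\le C\delta$. This proves (3.6) if $|s-s'|$ is less than a fixed constant. For the remaining pairs $s>s'$ it suffices to bound the product below by $-C\delta$. If $b_\delta(s)\ge b_\delta(s')$, we use $P(s)-P(s')\ge-C$. Otherwise $s$ is not near $u^*$ and $s'$ is not near $u_*$, so that $P(s)-P(s')\le C$.

**Lemma 3.1.** *For small $\delta>0$,*
$$\limsup_{\varepsilon\to0}\int_{Q_T\cap\{r(u_\varepsilon)\le\delta\}}\varepsilon|\nabla u_\varepsilon|^2\le C\delta^{1/3}.$$

**Proof.** Let $L\ge1$, $\ell=L\varepsilon$, $J=(1-\ell^2\Delta)^{-1}$ and $b=b_\delta(u_\varepsilon)$. The operator $J$ is convolution with an even probability density $\mathcal K$ on $\mathbb R^d$ of second moment $2d\ell^2$. The operators $\ell\nabla J$ and $\ell^2\nabla^2J$ are bounded on $L^q$, $1<q<\infty$, uniformly in $\ell$. We set
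$$\xi=-\theta\ell^2\nabla Jb,\qquad\text{so that}\qquad\operatorname{div}\xi=\theta(b-Jb).$$
Since $b_\delta(u_*)\le Jb\le b_\delta(u^*)$, this field is admissible. By (3.1), (3.3) and (3.5), for $2\le q<\infty$,
$$\|\xi\|_{L^\infty L^2}\le CL\varepsilon^{3/2},\qquad\|\nabla\xi\|_{L^\infty L^q}\le C\delta^{1-2/q}\varepsilon^{1/q},\qquad\|\partial_t\xi\|_{L^2(Q)}\le C(\|\theta bv_\varepsilon\|_{L^2(Q)}+\ell)\to0.$$
Hence all terms of $\mathcal L(\xi)$ that contain the velocity tend to zero. For the term with $\kappa_\varepsilon$ this uses $\varepsilon^3\kappa_\varepsilon\to0$.

By (3.2) and the case $q=4$, $\int_Q\varepsilon|\nabla u_\varepsilon|^2|\nabla\xi|\le C\delta^{1/2}$. We integrate the term with $\Delta u_\varepsilon$ by parts and use $\varepsilon\|\nabla u_\varepsilon\|_2\|\nabla Jb\|_2\le C/L$. Then $\mathcal L(\xi)\le0$ yields
$$\int_Q\theta\Big(\varepsilon(kb_\delta')(u_\varepsilon)|\nabla u_\varepsilon|^2+\frac1\varepsilon P(u_\varepsilon)(b-Jb)\Big)\le C(\delta^{1/2}+L^{-1})+o(1).$$
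Symmetrizing and using (3.6), we find
$$\frac1\varepsilon\int_\Omega P(u_\varepsilon)(b-Jb)\ge-\frac{C\delta}\varepsilon\int\mathcal K(z)\|u_\varepsilon(\cdot+z)-u_\varepsilon\|_2^2\,dz\ge-C\delta L^2.$$
Now take $L=\delta^{-1/3}$ and $\theta=1$ on $[0,T]$, and use (3.5). ∎

The next lemma is the equipartition law for sound waves.

**Lemma 3.2.** *For small $\delta>0$,*
$$\frac12\int_Q\theta\operatorname{tr}\mathcal R\le\liminf_{\varepsilon\to0}\int_{\{r(u_\varepsilon)\le\sqrt\delta\}}\theta\,\frac{W(u_\varepsilon)}\varepsilon+C\delta^{1/3}.$$

**Proof.** We may assume that $\kappa_\varepsilon$ is bounded, since otherwise $\mathcal R=0$. Let $b=\zeta b_\delta$, where $\zeta\in C_c^\infty(I^\circ;[0,1])$ equals $1$ near $[u_-,u_+]$. Choose $0\le b_0\in C_c^\infty(I^\circ)$ with $b_0(u_\pm)=1/(k^2W'')(u_\pm)$. Put
$$j(t)=\frac{\int_\Omega b(u_\varepsilon)}{\int_\Omega b_0(u_\varepsilon)}=O(\varepsilon^{1/2}),\qquad h=b(u_\varepsilon)-j\,b_0(u_\varepsilon),\qquad\xi=\theta\mathcal Ah.$$
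Then $\operatorname{div}\xi=\theta h$ vanishes where $u_\varepsilon$ is near $\partial I$. Thus $\mathcal L(\xi)=0$.

Both $b(u_\varepsilon)$ and $(1+b-kb')(u_\varepsilon)$ tend to zero in $L^\infty(0,T;L^q)$ for all $q<\infty$. By (3.3), $\partial_tb(u_\varepsilon)+\operatorname{div}v_\varepsilon\to0$ in $L^2(0,T;H^{-1})$, and $\partial_tb_0(u_\varepsilon)$ is bounded in that space. It follows that $j'\to0$ in $L^2(0,T)$ and
$$\partial_t\xi+\theta\mathbb Qv_\varepsilon\to0\quad\text{in }L^2(Q).$$
Also $\|\xi\|_{L^\infty W^{1,4}}\le C(\delta^{1/2}\varepsilon^{1/4}+\varepsilon^{1/2})$. Estimating as before and using (3.4), we obtain
$$\int_Q\theta\operatorname{tr}\mathcal R\le\int_Q\theta\Big(\varepsilon(kb')(u_\varepsilon)|\nabla u_\varepsilon|^2+\frac1\varepsilon(Pb)(u_\varepsilon)-\frac j\varepsilon(Pb_0)(u_\varepsilon)\Big)+C\delta^{1/2}+o(1).$$

The first term is at most $C\delta^{1/3}+o(1)$, by (3.5) and Lemma 3.1.

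For the third term, the choice of $b_0$ makes $Pb_0-b$ vanish to second order at $u_\pm$. So $|Pb_0-b|\le C_\delta W$. Since $j\int_\Omega b(u_\varepsilon)\ge0$, the third term is at most $C_\delta\varepsilon^{1/2}$.

For the second term, note that $|b|\le r/k(u_\pm)$ near $u_\pm$. Taylor expansion gives $Pb\le(2+C\sqrt\delta)W$ on $\{r\le\sqrt\delta\}$. On the complement, $|Pb|\le C\delta r\le C\sqrt\delta\,W$. ∎

The remaining part of the energy is described by the following two theorems, whose proofs are postponed. In integrals with respect to $\mathcal M$, the quantities $U$, $\nabla U$ and $e_U$ are evaluated at the origin.

**THEOREM 3.3.** *For a subsequence there is a Radon measure $\mathcal M$ on $\overline Q\times\mathcal E^*$, invariant under translations of $U$, with $\int\theta e_U\,d\mathcal M\le E_0\int\theta\,dt$. There is also a partition of $\mathcal E^*$ into invariant Borel sets $\mathcal E_1,\mathcal E_2$ such that the following holds for all $\phi\in C_c(\overline Q)$.*

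1. *If $F\in C(I\times\mathbb R^d)$ satisfies $|F(s,z)|\le C(1+|z|^2)$ and vanishes for $s$ near $u_\pm$, then*
$$\frac1\varepsilon\int_Q\phi\,F(u_\varepsilon,\varepsilon\nabla u_\varepsilon)\to\int\phi\,F(U,\nabla U)\,d\mathcal M.$$
2. *The elements of $\mathcal E_1$ are non-constant, and $|\nabla U|^2=2W(U)$ holds $\mathcal M$-a.e. on $\mathcal E_1$.*
3. $\int_{\mathcal E_2}\phi\,\psi'(U)\nabla U\,d\mathcal M=0$.

**THEOREM 3.4.** *Let $W$ be a positive multiple of (1.5) and $\lambda\in\mathbb R$. Every solution $U\colon\mathbb R^d\to(-1,1)$ of $\Delta U=W'(U)-\lambda$ satisfies*
$$\limsup_{R\to\infty}\frac1{|B_R|}\int_{B_R}\Big(\frac12|\nabla U|^2-W(U)\Big)\le0.$$

**Proof of Theorem 1.2.** A gradient vanishes a.e. on each level set. By translation invariance, $\nabla U=0$ holds $\mathcal M$-a.e. on $\{U(0)=u_\pm\}$. Using Lemma 3.1 and the Cauchy–Schwarz inequality, we may therefore apply Theorem 3.3(1) also to $F=z\otimes z$ and $F=\psi'(s)z$:
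$$\int_Q\phi\,\varepsilon\nabla u_\varepsilon\otimes\nabla u_\varepsilon\to\int\phi\,\nabla U\otimes\nabla U\,d\mathcal M,\qquad\sigma\int\phi\,d\nabla\chi\,dt=\int\phi\,\psi'(U)\nabla U\,d\mathcal M.\tag{3.7}$$

Let $n_U=\nabla U/|\nabla U|$. Let $\mathcal R=\sum_i\mathcal R_i\,n_i\otimes n_i$ be a measurable spectral decomposition. For $\varphi\in C_c(\overline Q\times\mathbb S^{d-1})$ denote by $\varphi^{ev}$ its even part with respect to $n$. We define $V=V^1+V^2+V^3$ by the three terms of
$$\sigma\int\varphi\,dV=\int_{\mathcal E_1}\varphi(x,t,n_U)|\nabla U|^2d\mathcal M+\int_{\mathcal E_2}\varphi^{ev}(x,t,n_U)|\nabla U|^2d\mathcal M+\sum_i\int_Q\varphi^{ev}(x,t,n_i)\,\mathcal R_i.$$
The mass of $V$ over a time interval is at most a constant times its length. Hence $V=V_t\,dt$ with $\|V_t\|$ bounded.

By construction,
$$\rho_\varepsilon v_\varepsilon\otimes v_\varepsilon+\varepsilon\nabla u_\varepsilon\otimes\nabla u_\varepsilon\ \overset*\rightharpoonup\ \rho v\otimes v+\sigma\int_{\mathbb S^{d-1}}n\otimes n\,dV.$$
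Letting $\varepsilon\to0$ in $\mathcal L(\xi)=0$ for solenoidal $\xi$ gives (2.6).

The parts $V^2$ and $V^3$ have zero first moment in $n$. On $\mathcal E_1$ we have $|\nabla U|=\psi'(U)$. So (3.7) and Theorem 3.3(3) show that the first moment of $V^1_t$ is $\nabla\chi(t)$. This proves (2.7), and also $|\nabla\chi(t)|(\Omega)\le\|V_t^1\|$.

It remains to prove (2.8). Approximating $W1_{\{r>\sqrt\delta\}}$ from below in Theorem 3.3(1), we get
$$\liminf_{\varepsilon\to0}\int_{\{r(u_\varepsilon)>\sqrt\delta\}}\theta\,\frac{W(u_\varepsilon)}\varepsilon\ge\int_{\{r(U)>\sqrt\delta\}}\theta\,W(U)\,d\mathcal M.$$
We add Lemma 3.2 and let $\delta\to0$. The kinetic energy contributes a second term $\frac12\operatorname{tr}\mathcal R$. Together with (3.7) this gives
$$\liminf_{\varepsilon\to0}\int\theta E_\varepsilon(v_\varepsilon,u_\varepsilon)\,dt\ge\int_Q\theta\Big(\frac\rho2|v|^2+\operatorname{tr}\mathcal R\Big)+\int\theta e_U\,d\mathcal M.\tag{3.8}$$
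Here $\int_Q\theta\operatorname{tr}\mathcal R=\sigma\int\theta\,dV^3$ and $\int_{\mathcal E_1}\theta e_U\,d\mathcal M=\sigma\int\theta\,dV^1$. We claim that
$$\int_{\mathcal E_2}\theta e_U\,d\mathcal M\ge\omega\sigma\int\theta\,dV^2.\tag{3.9}$$

For $\omega=\frac12$ this is obvious. In the Flory–Huggins case we have to show $\int_{\mathcal E_2}\theta(\frac12|\nabla U|^2-W(U))\,d\mathcal M\le0$. On $\{\lambda=0\}$ the integrand is non-positive by (F2). For $\lambda_0>0$ the set $\{|\lambda|\ge\lambda_0\}$ is invariant and compact in $\mathcal E^*$, so $\theta\mathcal M$ is finite on it. By invariance we may replace the integrand on $\mathcal E_2\cap\{|\lambda|\ge\lambda_0\}$ by its mean over $B_R$. Since $\varrho'$ is constant, Theorem 3.4 applies, and Fatou's lemma shows that the integral over this set is non-positive. Letting $\lambda_0\to0$ proves (3.9) with $\omega=1$.

Finally, multiply (2.3) by $\theta$ and integrate in time. By (3.8), (3.9) and the lower semicontinuity of the viscous dissipation, (2.8) follows. ∎

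## 4 Structure of the Layer – Proof of Theorem 3.3

Blow-up at scale $\varepsilon$ is also the basis of [12]. Translation invariant measures on blow-up limits were introduced by Alberti and Müller [9].

Let $\mathcal Y$ be the set $C(\mathbb R^d;I)\cap H^1_{loc}(\mathbb R^d)$, with a metric for convergence in $C_{loc}\cap H^1_{loc}$. For a.e. $t$ the function $U_\varepsilon^{x,t}=u_\varepsilon(x+\varepsilon\,\cdot,t)$ belongs to $\mathcal Y$.

**Proposition 4.1.** *For all $T,\delta>0$,*
$$\big|\{(x,t)\in Q_T:\operatorname{dist}_{\mathcal Y}(U^{x,t}_\varepsilon,\mathcal E)>\delta\}\big|=o(\varepsilon).$$

**Proof.** *Step 1: Reduction.* For given $(x,t)$ put $U(y,s)=u_\varepsilon(x+\varepsilon y,t+\varepsilon^{3/2}s)$ and
$$H_\varepsilon(x,t)=\int e^{-|y|}\big(|\nabla^2U|^2+W(U)\big)(y,0)\,dy+\int_0^1\!\!\int e^{-|y|}|\nabla^2U|^2\,dy\,ds,$$
$$Z_\varepsilon(x,t)=\int_0^1\!\!\int e^{-|y|}\big(\varepsilon^{3/2}|v_\varepsilon|^3+\varepsilon^2|\nabla v_\varepsilon|^2+\varepsilon^4\kappa_\varepsilon^2|\mathbb Qv_\varepsilon|^2\big)(x+\varepsilon y,t+\varepsilon^{3/2}s)\,dy\,ds.$$
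By (3.1) and (3.2), $\int_{Q_T}H_\varepsilon\le C\varepsilon$ and $\int_{Q_T}Z_\varepsilon\le C\varepsilon z_\varepsilon$, where $z_\varepsilon=\varepsilon^{1/2}+\varepsilon^3\kappa_\varepsilon\to0$. So for every $M>0$ we have $H_\varepsilon\le M$ and $Z_\varepsilon\le z_\varepsilon^{1/2}$ outside a set of measure $C\varepsilon(M^{-1}+z_\varepsilon^{1/2})$.

It therefore suffices to consider sequences $\varepsilon_n\to0$ and $(x_n,t_n)$ along which $H$ is bounded and $Z\to0$. We show that a subsequence of the corresponding functions $U_n(\cdot,0)$ converges in $\mathcal Y$ to an element of $\mathcal E$.

*Step 2: Compactness.* Since $d\le3$, we may assume $U_n(\cdot,0)\to U$ in $\mathcal Y$, with $U\in H^2_{loc}$ and $W(U)\in L^1_{loc}$. Let $w_n$ be $\varepsilon_n^{1/2}v_{\varepsilon_n}$ in the variables $(y,s)$. Then $(w_n,U_n)$ satisfies (3.3), with $w_n\to0$ in $L^3_{loc}$ and $\nabla w_n\to0$ in $L^2_{loc}$. Hence
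$$\partial_sb(U_n)\to0\quad\text{in }L^2(0,1;H^{-1}_{loc})\qquad\text{for all }b\in C^1(I).\tag{4.1}$$
Consequently $U_n$ converges to the time-independent function $U$, weakly in $L^2(0,1;H^2_{loc})$ and strongly in $L^2(0,1;H^1_{loc})$. Also $\nabla U_n$ is bounded in $L^4_{loc}$. Thus $\mathcal T(U_n)\rightharpoonup\mathcal T(U)$ in $L^2_{loc}$, where
$$\mathcal T(U)=\nabla U\otimes\nabla U-\big(k(U)\Delta U+\tfrac12|\nabla U|^2\big)\mathbb I.$$
Let $O=\{U\in I^\circ\}$. If this open set is empty, $U$ is constant and we are done. So assume $O\neq\emptyset$.

*Step 3: Balance of forces.* We claim that
$$\int\big(\mathcal T(U):\nabla\xi+P(U)\operatorname{div}\xi\big)\,dy=0\qquad\text{for }\xi\in C_c^\infty(\mathbb R^d)^d,\ \operatorname{supp}\operatorname{div}\xi\subset O.\tag{4.2}$$
Choose $\phi\in C_c^\infty(O)$ with $\int\phi=1$. Choose $b\in C_c^\infty(I^\circ)$ with $b(U)=1$ on the supports of $\phi$ and $\operatorname{div}\xi$. Put
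$$j_n(s)=\frac{\int b(U_n)\operatorname{div}\xi\,dy}{\int b(U_n)\phi\,dy},\qquad h_n=b(U_n)(\operatorname{div}\xi-j_n\phi),\qquad\xi_n=\xi+\mathcal B(h_n-\operatorname{div}\xi),$$
where $\mathcal B$ is taken on a large ball. By (4.1), $j_n\to0$ in $H^1(0,1)$ and $\partial_s\xi_n\to0$ in $L^2$. Moreover $\xi_n\to\xi$ in $L^q(0,1;W^{1,q})$ for all $q<\infty$.

The divergence $h_n$ of $\xi_n$ vanishes where $U_n$ is near $\partial I$. So we may test (2.2), with equality, by $\xi_n$ times a function in $C_c^\infty(0,1)$. Multiplied by $\varepsilon^2$, this equation reads in the new variables
$$\partial_s(\rho w_n)+\operatorname{div}\big(\rho w_n\otimes w_n-\varepsilon S+\mathcal T(U_n)\big)+\nabla P(U_n)+\varepsilon^2\kappa_\varepsilon\mathbb Qv_\varepsilon=0.$$
All terms with the velocity disappear in the limit because $Z\to0$. Since $Pb$ is bounded and continuous, we obtain (4.2).

*Step 4: The equation.* By (4.2) for solenoidal $\xi$ and de Rham's theorem, $\operatorname{div}\mathcal T(U)+\nabla\Pi=0$ for some $\Pi\in L^2_{loc}$. Every function in $C_c^\infty(O)$ of mean zero is the divergence of a field as in (4.2). Hence, after adding a constant, $\Pi=P(U)$ in $O$.

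In particular $1_OW'(U)$ and $W(U)$ belong to $L^2_{loc}$. Truncating $W'$, we see that $\nabla W(U)=1_OW'(U)\nabla U$. The function $\Gamma=\Pi+W(U)-k(U)\Delta U\in L^2_{loc}$ therefore satisfies
$$\nabla\Gamma=(1_OW'(U)-\Delta U)\nabla U=\Gamma\,\nabla\log\varrho(U).$$
For the last equality we used that $\Gamma=k(U)(W'(U)-\Delta U)$ in $O$ and that $\nabla U=0$ a.e. outside $O$. Thus $\Gamma=\lambda\varrho(U)$ for a constant $\lambda$, and
$$\Delta U=1_O\,\varrho'(U)(g(U)-\lambda)\quad\text{a.e.}\tag{4.3}$$

Near a point where $U=u^*$, the continuous function $U$ is subharmonic by (4.3). By the strong maximum principle the set $\{U=u^*\}$ is open. It is also closed, and hence empty. The same holds for $\{U=u_*\}$. So $U\in\mathcal E$. ∎

**Proof of Theorem 3.3.** Let $N\colon\mathcal Y\to\mathcal E$ be a Borel nearest point map. Let $\mathcal M_\varepsilon$ be the image of $\varepsilon^{-1}dx\,dt$ under $(x,t)\mapsto(x,t,NU_\varepsilon^{x,t})$.

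The continuous function $F_0(U)=\int e^{-|y|}r(U)^2dy$ has a positive lower bound in a neighborhood of each compact subset of $\mathcal E^*$. Moreover $\int_{Q_T}F_0(U_\varepsilon^{x,t})\le C\varepsilon$. By Proposition 4.1, the measures $\mathcal M_\varepsilon$ are therefore locally bounded on $\overline Q\times\mathcal E^*$. Let $\mathcal M$ be a vague limit. Proposition 4.1 and the compactness of $\mathcal E$ give
$$\frac1\varepsilon\int_Q\phi\,\widetilde F(U_\varepsilon^{x,t})\to\int\phi\,\widetilde F\,d\mathcal M\tag{4.4}$$
for each bounded continuous $\widetilde F$ on $\mathcal Y$ that vanishes near the constants $u_\pm$. Since $U_\varepsilon^{x,t}(\cdot+y)=U_\varepsilon^{x+\varepsilon y,t}$, the measure $\mathcal M$ is translation invariant.

For $F$ as in (1), let $\widetilde F(U)$ be the mean of $F(U,\nabla U)$ over $B_1$. We have $F(s,z)^2\le C(r(s)^2+|z|^4)$. So $\varepsilon^{-1}\int_{Q_T}\widetilde F(U^{x,t}_\varepsilon)^2\le C$ by (3.1) and (3.2), and (4.4) extends to $\widetilde F$ by truncation. The mean over $B_1$ can be removed on the left by the uniform continuity of $\phi$, and on the right by invariance. This proves (1). The bound for $\int\theta e_U\,d\mathcal M$ follows by monotone convergence, since $\nabla U=0$ holds $\mathcal M$-a.e. on $\{U(0)=u_\pm\}$.

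Now let $\mathcal E_1$ be the set of $U\in\mathcal E^*$ for which $\Theta_U$ is bounded, and let $\mathcal E_2=\mathcal E^*\setminus\mathcal E_1$. If $\lambda(U)\ne0$, Lemma 2.3 implies $\inf_y\int_{B_1(y)}e_U>0$, so that $\Theta_U(R)\to\infty$. If $\lambda(U)=0$, then $\Theta_U$ is non-decreasing by (F2). Hence $\Theta_U\to\infty$ on $\mathcal E_2$. On $\mathcal E_1$ we have $\lambda=0$, and $\Theta_U$ has a finite positive limit.

We may assume $\phi\ge0$. Define
$$F_U=W(U)-\tfrac12|\nabla U|^2\quad\text{on }\mathcal E_1,\qquad F_U=\nabla\psi(U)\quad\text{on }\mathcal E_2.$$
In both cases $|F_U|\le e_U$. Let $\varphi_R$ be the probability density proportional to $e^{-|y|/R}$, and put
$$q_{U,R}=\frac{|\varphi_R*F_U|}{\varphi_R*e_U}\le1.$$
Using translation invariance twice, we get for $i=1,2$
$$\Big|\int_{\mathcal E_i}\phi F_U\,d\mathcal M\Big|\le\int_{\mathcal E_i}\phi\,q_{U,R}(0)\,(\varphi_R*e_U)(0)\,d\mathcal M=\int_{\mathcal E_i}\phi\,e_U\int\varphi_1(z)\,q_{U,R}(Rz)\,dz\,d\mathcal M.\tag{4.5}$$

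We show that $q_{U,R}(Rz)\to0$ as $R\to\infty$, for fixed $U$ and $z$. The denominator is at least $C^{-1}e^{-|z|}\Theta_U(R)/R$.

On $\mathcal E_2$ the numerator is at most $C/R$, because $\psi$ is bounded. Since $\Theta_U\to\infty$, the claim follows.

On $\mathcal E_1$, (F2) gives
$$0\le R^{1-d}\int_{B_R}F_U\le C\big(\Theta_U(2R)-\Theta_U(R)\big).$$
The right-hand side is bounded and tends to zero. So the numerator is at most
$$Ce^{|z|}R^{-d}\int_0^\infty e^{-s}\int_{B_{sR}}F_U\,dy\,ds=o(1/R),$$
and the claim follows again.

By dominated convergence, the left-hand side of (4.5) is zero. For $i=2$ this is (3). For $i=1$ it is (2), because $F_U\ge0$ on $\mathcal E_1$. ∎

## 5 An Averaged Modica Inequality – Proof of Theorem 3.4

The notation of this section is independent of the previous ones. By scaling we may assume that $W$ is given by (1.5). Then $W''(u)=(1-u^2)^{-1}-\theta_0$ is even and convex. By (F2) and symmetry we may assume that $\lambda>0$ and that $U$ is not constant. It suffices to find a bounded $C^1$ vector field $X$ with
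$$\tfrac12|\nabla U|^2+\operatorname{div}X\le W(U).\tag{5.1}$$

By (F1), $W'(\sup U)\le\lambda\le W'(\inf U)$. If $W'-\lambda$ has fewer than three zeros, this implies $\Delta U\le0$, and $X=\frac12(U-1)\nabla U$ satisfies (5.1).

Otherwise there are three zeros $u_1<u_2<0<u_3$, and $u_1<U<u_3$ by the strong maximum principle. Put $s=\frac12(u_1+u_3)>0$ and $\ell=\frac12(u_3-u_1)$. For $|x|\le\ell$ define
$$F(x)=W'(s+x)-\lambda,\qquad\Lambda(x)=\lambda-\tfrac12\big(W'(s+x)+W'(s-x)\big),$$
$$A(x)=\tfrac12\big(W(s+x)+W(s-x)\big)-\tfrac12\big(W(u_1)+W(u_3)\big).$$
The functions $A$ and $\Lambda$ are even, and $F=A'-\Lambda$. All of $A,A',\Lambda$ vanish at $\pm\ell$. The zeros of $F$ are $\pm\ell$ and $x_1=u_2-s<0$.

**Lemma 5.1.** *On $(0,\ell)$ the functions $A$ and $\Lambda$ are positive and decreasing, and $\Lambda^2/A$ is strictly increasing.*

**Proof.** We regard $A$ and $\Lambda$ as functions of $t=x^2$ and denote $d/dt$ by a dot. With $l_\pm=1\pm s>\ell$, the formula for $W''$ gives
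$$-\dot\Lambda=\frac s{(l_-^2-t)(l_+^2-t)},\qquad\ddot A=\frac14\sum_\pm\int_0^1\frac{l_\pm\tau^2}{(l_\pm^2-\tau^2t)^2}\,d\tau.$$
Both are positive, which proves the first assertion. Moreover $(l_-^2-t)|\dot\Lambda|$ is increasing and $(l_-^2-t)^2\ddot A$ is decreasing in $t$.

Fix $t$ and put $D=\ell^2-t$, $z=D/(l_-^2-t)\in(0,1)$ and $L=-\log(1-z)$. The two monotonicity properties yield
$$\frac\Lambda{|\dot\Lambda|}\ge D\int_0^1\frac{d\tau}{1-z\tau}=\frac{DL}z,$$
$$\frac A{|\dot A|}=D\,\frac{\int_0^1\tau\ddot A(t+\tau D)\,d\tau}{\int_0^1\ddot A(t+\tau D)\,d\tau}\le D\,\frac{\int_0^1\tau(1-z\tau)^{-2}d\tau}{\int_0^1(1-z\tau)^{-2}d\tau}=\frac Dz\Big(1-\frac{(1-z)L}z\Big).$$
Since $L>2z/(2-z)$, we conclude that $2A/|\dot A|<\Lambda/|\dot\Lambda|$. This says that $\Lambda^2/A$ has positive derivative. ∎

We have $\int F=-\int\Lambda<0$. Let $\gamma$ and $p$ be as in (F3), and define the decreasing weight
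$$w(x)=\exp\Big(-\gamma\int_0^x\frac{dy}{p(y)}\Big).$$
At $-\ell$ we have $p'(p'-\gamma)=F'>0$, so $p'(-\ell)>\gamma$. Hence
$$(wp)(x)\to0\ \text{ as }x\to\pm\ell,\qquad(wp)'=wF/p.\tag{5.2}$$

**Lemma 5.2.** $|\nabla U|\le p(U-s)$ *in $\mathbb R^d$.*

**Proof.** Differentiating $pp'=F+\gamma p$ shows that $pp''$ is bounded and that $(wp^3p'')'=wp^2F''$. The function $wp^3p''$ vanishes at $\pm\ell$, and $F''$ changes sign once, from negative to positive. Therefore $p''<0$ in $(-\ell,\ell)$.

Next, $\sup U<u_3$. Otherwise translates of $U$ converge locally uniformly to $u_3$, by the strong maximum principle, and (F3) gives $U\equiv u_3$. Harnack's inequality and interior estimates for $U-u_1$ give $|\nabla U|\le C(U-u_1)$.

We use a substitution as in Ilmanen [16], with the travelling wave in place of the standing wave. Let $Z=\int_0^{U-s}dy/p(y)$ and $Y=|\nabla Z|^2$. By the above, $Y$ is bounded. We compute
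$$\Delta Z+p'\,(Y-1)=-\gamma,\qquad\tfrac12\Delta Y+p'\,\nabla Z\cdot\nabla Y=|\nabla^2Z|^2+p|p''|\,Y(Y-1).$$
Suppose that $\sup Y>1$, and take points $y_j$ as in (F1). By the second identity, $\nabla^2Z(y_j)\to0$ and $U(y_j)\to u_1$. The first identity then gives $p'(-\ell)(\sup Y-1)=-\gamma$. This is impossible, so $Y\le1$. ∎

**Lemma 5.3.** *Let $q=\frac12p^2-A$. Then $\int_{-\ell}^xwq/p\le0$ for all $x\in(-\ell,\ell)$.*

**Proof.** We have $|q|\le Cp^2$ and $q'=\gamma p-\Lambda$. Let $p_0=\sqrt{2A}$ and $\tilde w=\exp\big(-\int_0^x2\gamma/(p+p_0)\big)$. Since $p-p_0=2q/(p+p_0)$,
$$(\tilde wq)'=\tilde w\,(\gamma p_0-\Lambda).$$
Because $\tilde w\le\max(1,w^2)$, the function $\tilde wq$ vanishes at $\pm\ell$ by (5.2). In view of Lemma 5.1, $\gamma p_0-\Lambda$ must then be positive on an interval $(-x_*,x_*)$ and negative for $x_*<|x|<\ell$. So there is $x_0$ with $q<0$ on $(-\ell,x_0)$ and $q>0$ on $(x_0,\ell)$.

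For $y>|x_0|$ this gives $p(y)>p_0(y)>p(-y)$. Since $\Lambda$ is even,
$$q(x)+q(-x)=-\gamma\int_x^\ell\big(p(y)-p(-y)\big)\,dy<0\qquad\text{for }|x_0|\le x<\ell.$$
Taking $x=|x_0|$ gives $q(-x_0)<0$, and so $x_0>0$. Therefore $q(-x)<0$ and $q(x)+q(-x)<0$ for all $x\in(0,\ell)$.

If $q(x)>0$, then $p(x)>p(-x)$ and $w(x)<w(-x)$. In every case, then, $(wq/p)(x)+(wq/p)(-x)<0$ for $x\in(0,\ell)$. Together with $q<0$ on $(-\ell,0)$, this proves the lemma. ∎

**Proof of Theorem 3.4.** Define
$$G(x)=-\frac1{(wp)(x)}\int_{-\ell}^x\frac{wq}p.$$
By Lemma 5.3, $G\ge0$. Near $-\ell$ the function $wp$ is increasing and $|q|\le Cp^2$, so $G$ is bounded there. Since $\sup U<u_3$, the function $G(U-s)$ is bounded. By (5.2),
$$\big(\tfrac12+G'\big)p^2+GF=A.\tag{5.3}$$

We claim that
$$GF\le A.\tag{5.4}$$
For $x\ge x_1$ this holds because $F\le0$. On $(-\ell,x_1)$ the function $F$ is positive and concave, and we show that $A/F$ is non-decreasing. At points with $F'(x)\le0$ this is clear. If $F'(x)>0$, then $A''=F'+\Lambda'>0$ on $(-\ell,x)$, and hence $A'/A\ge(x+\ell)^{-1}\ge F'/F$ at $x$. Now $-q\le A$ and (5.2) give
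$$(wpG)(x)\le\int_{-\ell}^x\frac AF\,(wp)'\le\Big(\frac AF\,wp\Big)(x),$$
which proves (5.4).

Let $X=(G(U-s)+s)\nabla U$. Evaluating all functions at $x=U-s$, we have
$$\tfrac12|\nabla U|^2+\operatorname{div}X=\big(\tfrac12+G'\big)|\nabla U|^2+GF+sF\le A+sF.$$
Indeed, the middle expression is affine in $|\nabla U|^2$, which lies in $[0,p^2]$ by Lemma 5.2. Its values at the two endpoints are controlled by (5.4) and (5.3).

Finally let $B(x)=A(x)+sF(x)-W(s+x)$. Since $W''$ is even and convex,
$$2B''(x)=W''(x-s)-W''(x+s)+2sW'''(x+s)\ge0.$$
Also $B(\pm\ell)=-W(s\pm\ell)\le0$. Hence $B\le0$, and (5.1) follows. ∎

## 6 Solenoidal Models – Proof of Theorem 1.3

A weak solution of (1.6), cf. [4], has the regularity of Definition 2.1 with $\mu\in L^2_{loc}([0,\infty);H^1)$ and $W'(u)\in L^2_{loc}(\overline Q)$. It satisfies the equations and initial conditions in the sense of distributions, with solenoidal test fields in the momentum equation. It also satisfies (2.3) with $m_\varepsilon|\nabla\mu|^2$ in place of $\kappa_\varepsilon|\mathbb Qv|^2$.

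We define $\mathcal E$ by the equation $\Delta U=W'(U)-\lambda$ and go through the places where (2.1), (2.2) and (2.4) were used. Note that $\|\nabla\mu_\varepsilon\|_{L^2(Q)}\le Cm_\varepsilon^{-1/2}$.

*Compactness.* Since $m_\varepsilon\nabla\mu_\varepsilon\to0$ in $L^2(Q)$, the derivative $\partial_tu_\varepsilon$ is bounded in $L^2(0,T;H^{-1})$. This gives the convergence of $u_\varepsilon$ and (2.5). The additional flux in the momentum equation disappears in the limit. Formula (3.4) holds as before, and $\mathbb Qv_\varepsilon=0$ gives $\mathcal R=0$. So Lemma 3.2 is trivial.

*Estimate (3.2).* Multiplying the equation for $\mu_\varepsilon$ by $-\varepsilon^2\Delta u_\varepsilon$ and using $W''\ge-C$, we get
$$\varepsilon^3\int_{Q_T}|\Delta u_\varepsilon|^2\le C+C(\varepsilon^3/m_\varepsilon)^{1/2}.$$

*Lemma 3.1.* Replace $(P,k)$ by $(W',1)$ and multiply the equation for $\mu_\varepsilon$ by $\theta(b-Jb)$. The term with $\mu_\varepsilon$ equals
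$$\int_Q\theta\ell^2\nabla\mu_\varepsilon\cdot\nabla Jb=O\big(L(\varepsilon^3/m_\varepsilon)^{1/2}\big).$$
The other terms are estimated as before.

*Proposition 4.1.* No time variable is needed. Let $N=\varepsilon\mu_\varepsilon(x+\varepsilon\,\cdot,t)=W'(U)-\Delta U$. Take $H_\varepsilon=\int e^{-|y|}|\nabla^2U|^2$ and $Z_\varepsilon=\int e^{-|y|}|\nabla N|^2$. Then $\int_{Q_T}Z_\varepsilon\le C\varepsilon^4/m_\varepsilon=o(\varepsilon)$. Along a sequence as in Step 1, $U_n\to U$ in $\mathcal Y$. If $O\ne\emptyset$, then $N_n$ is bounded in $L^2$ on a ball in $O$. So $N_n$ converges in $H^1_{loc}$ to a constant $\lambda$, and $\Delta U=1_O(W'(U)-\lambda)$. We conclude as after (4.3).

The rest of the proof of Theorem 1.2 is unchanged. ∎

## A Existence of Weak Solutions

The result of [13] does not cover logarithmic potentials, and we need the dependence of (2.4) on $\varepsilon$. We therefore include a construction. That capillarity controls $\Delta u$ is the observation used in [11, 13].

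**THEOREM A.1.** *Let Assumption 1.1 hold. There is a constant $K_0$, depending only on $d,\alpha,\beta,a,\nu,\eta,\Phi$, with the following property. For $0<\varepsilon\le1$, $\kappa_\varepsilon\ge0$ and data of finite energy with $\bar u_0\in I^\circ$, there is a weak solution that satisfies (2.4) with $K=K_0$.*

**Proof.** Let $f=\varepsilon^{-1}W'(u)-\varepsilon\Delta u$. The capillary and pressure terms in (2.2) add up to $\rho\nabla(f/\varrho')$. Since $g'\ge-C$,
$$-\int_\Omega\frac f{\varrho'}\Delta u\ge C^{-1}\varepsilon\|\Delta u\|_2^2-C\varepsilon^{-1}\|\nabla u\|_2^2\tag{A.1}$$
whenever $u\in H^2$ and $W'(u)\in L^2$.

*Step 1: Approximation.* For $\delta\in(0,1)$ we put $-\delta f$ on the right-hand side of (2.1), and $-h_+$ on the right-hand side of (2.2), where
$$h_\pm=\delta|v|^2v\pm\tfrac\delta2\varrho'fv.$$
We replace $u_0$ by smooth $u_0^\delta$ with values in $I^\circ$, obtained by mollifying $\varrho(u_0)$ and contracting it towards its mean value. As $W\circ\varrho^{-1}$ is semiconvex, the initial energies $E$ converge to $E_\varepsilon(v_0,u_0)$.

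We use a Galerkin approximation of the momentum equation by trigonometric polynomials. For such a velocity, the equation for $u$ is semilinear parabolic. Constants near $u_*$ and $u^*$ are barriers, because $W'$ diverges there. The usual fixed point argument gives local solutions. They satisfy the energy identity with the additional dissipation $\delta f^2+\delta|v|^4$, so they are global.

For fixed $\delta$, this identity and (A.1) bound $\Delta u$, $W'(u)$, $\partial_tu$ in $L^2(Q_T)$, and $v$, $\nabla u$ in $L^4(Q_T)$. By the Aubin–Lions lemma, $u$ is compact in $L^2(0,T;H^1)$, and the Galerkin projection of $\rho v$ is compact in $L^2(0,T;H^{-1})$. Hence $\int\rho|v|^2$ converges, and $v$ converges strongly in $L^2(Q_T)$.

We obtain a solution $(v_\delta,u_\delta)$ of the regularized system that satisfies the energy inequality. In particular $\|h_\pm\|_{L^{4/3}(Q_T)}=O(\delta^{1/4})$. Its momentum equation may be tested with all fields in $H^1(Q)\cap L^4(Q)$ that vanish for large $t$.

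*Step 2: Proof of (2.4).* We drop the index $\delta$. Test fields of the form $\zeta/\rho$ give
$$\partial_tv+v\cdot\nabla v+\nabla(f/\varrho')=\rho^{-1}(\operatorname{div}S-\kappa_\varepsilon\mathbb Qv-h_-).$$
We test this with $\theta\nabla u$, after mollification in space. Here $\theta\in C_c^\infty(0,T)$, $0\le\theta\le1$ and $\|\theta'\|_1\le2$. By the equation for $u$, the first two terms contribute
$$-\int_Q\theta'\,v\cdot\nabla u-\int_Q\theta\Big((k\operatorname{div}v+\delta f)\operatorname{div}v+u\big(\nabla v:\nabla v^T-(\operatorname{div}v)^2\big)\Big).$$
This is bounded in absolute value by $CE\varepsilon^{-1/2}$. Let $D^2=\int_Q\theta|\Delta u|^2$. From (A.1) and $\|\nabla u\|_4^2\le C\|\Delta u\|_2$ we obtain
$$\varepsilon D^2\le CE\big(T\varepsilon^{-2}+\varepsilon^{-1/2}+(\kappa_\varepsilon T/\varepsilon)^{1/2}\big)+CE^{1/2}D+C\|h_-\|_{4/3}D^{1/2}.$$
Multiplying by $\varepsilon^2$ and using Young's inequality gives (2.4), up to an error that vanishes as $\delta\to0$.

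*Step 3: The limit $\delta\to0$.* The derivative $\partial_tu_\delta$ is bounded in $L^2(0,T;H^{-1})$. So, for a subsequence, $u_\delta\to u$ a.e. and in $C([0,T];L^q)\cap L^2(0,T;H^1)$ for all $q<\infty$. The mass $\int_\Omega\rho_\delta(t)$ converges to $\int_\Omega\varrho(u_0)$ uniformly on $[0,T]$. Hence $\bar u_\delta(t)$ stays in a compact subset of $I^\circ$, and
$$P(u_\delta)(u_\delta-\bar u_\delta)\ge C^{-1}|P(u_\delta)|-C.$$
Testing with $\theta\mathcal Au_\delta$ therefore bounds $P(u_\delta)$ in $L^1(Q_T)$. By Fatou's lemma, $u\in I^\circ$ a.e. and $P(u)\in L^1(Q_T)$. Also $\partial_t(\rho_\delta v_\delta)$ is bounded in $L^1(0,T;H^{-3})$, so $v_\delta\to v$ in $L^2(Q_T)$ as in Step 1. This gives (2.1), (2.3) and (2.4).

Finally let $\xi$ be admissible for $u$, with constant $C_1$. Let $\theta=1$ on its support, let $\tau>0$, and test with
$$\xi_\delta=\xi+\theta\mathcal A\big(C_1(u_\delta-u)+\tau u_\delta\big).$$
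Then
$$\operatorname{div}\xi_\delta\ge\theta\big(\tau(u_\delta-\bar u_\delta)-C_1(u^*-u_\delta)-C_1|\bar u_\delta-\bar u|\big).$$
For small $\delta$, this is non-negative where $u_\delta$ lies in a neighborhood of $u^*$ that does not depend on $\delta$. In the same way $\operatorname{div}\xi_\delta\le0$ where $u_\delta$ is near $u_*$. So $P(u_\delta)\operatorname{div}\xi_\delta$ is bounded below, and Fatou's lemma applies to it. All other terms converge. Thus $\mathcal L(\xi+\tau\theta\mathcal Au)\le0$, and $\tau\to0$ completes the proof. ∎

## References

[1] H. Abels, On generalized solutions of two-phase flows for viscous incompressible fluids, *Interfaces Free Bound.* 9 (2007).

[2] H. Abels, Existence of weak solutions for a diffuse interface model for viscous, incompressible fluids with general densities, *Comm. Math. Phys.* 289 (2009).

[3] H. Abels, Strong well-posedness of a diffuse interface model for a viscous, quasi-incompressible two-phase flow, *SIAM J. Math. Anal.* 44 (2012).

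[4] H. Abels, D. Depner, H. Garcke, Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities, *J. Math. Fluid Mech.* 15 (2013).

[5] H. Abels, M. Fei, M. Moser, Sharp interface limit for a Navier–Stokes/Allen–Cahn system in the case of a vanishing mobility, arXiv:2304.12096.

[6] H. Abels, J. Fischer, M. Moser, Approximation of classical two-phase flows of viscous incompressible fluids by a Navier–Stokes/Allen–Cahn system, arXiv:2311.02997.

[7] H. Abels, H. Garcke, G. Grün, Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities, *Math. Models Methods Appl. Sci.* 22 (2012).

[8] H. Abels, D. Lengeler, On sharp interface limits for diffuse interface models for two-phase flows, *Interfaces Free Bound.* 16 (2014).

[9] G. Alberti, S. Müller, A new approach to variational problems with multiple scales, *Comm. Pure Appl. Math.* 54 (2001).

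[10] D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).

[11] D. Bresch, B. Desjardins, C.-K. Lin, On some compressible fluid models: Korteweg, lubrication, and shallow water systems, *Comm. Partial Differential Equations* 28 (2003).

[12] X. Chen, Global asymptotic limit of solutions of the Cahn–Hilliard equation, *J. Differential Geom.* 44 (1996).

[13] M. Fei, X. Fei, Y. Liu, H. Wu, Global weak solutions to a diffuse-interface model for quasi-incompressible two-phase flows with unmatched densities and singular potential, arXiv:2604.26660.

[14] J. Fischer, S. Hensel, Weak-strong uniqueness for the Navier–Stokes equation for two fluids with surface tension, *Arch. Ration. Mech. Anal.* 236 (2020).

[15] M. Geißert, H. Heck, M. Hieber, On the equation div u = g and Bogovskii's operator in Sobolev spaces of negative order, *Oper. Theory Adv. Appl.* 168 (2006).

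[16] T. Ilmanen, Convergence of the Allen–Cahn equation to Brakke's motion by mean curvature, *J. Differential Geom.* 38 (1993).

[17] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2*, Oxford University Press, 1998.

[18] Y. Liu, Y. Tonegawa, The sharp interface limit of the two-dimensional Navier–Stokes/Allen–Cahn system as a Brakke flow, arXiv:2611.04631.

[19] J. Lowengrub, L. Truskinovsky, Quasi-incompressible Cahn–Hilliard fluids and topological transitions, *Proc. R. Soc. Lond. A* 454 (1998).

[20] A. Miranville, S. Zelik, The Cahn–Hilliard equation with singular potentials and dynamic boundary conditions, *Discrete Contin. Dyn. Syst.* 28 (2010).

[21] L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, *Comm. Pure Appl. Math.* 38 (1985).

[22] L. Modica, Monotonicity of the energy for entire solutions of semilinear elliptic equations, in *Partial Differential Equations and the Calculus of Variations, Vol. II*, Birkhäuser, 1989.
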